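\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\title{Periodic approximations of minimal subshifts and the LEF growth of topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\pr}{pr}
\newcommand{\full}[1]{\llbracket #1 \rrbracket}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LA}{\mathcal{LA}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

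\begin{abstract}
Let $G$ be the derived subgroup of the topological full group of an infinite minimal subshift $X$. We determine the LEF growth of $G$, up to an arbitrarily small loss in the exponent, in terms of the periodic orbits needed to reproduce the words of a given length in $X$. This improves both the upper and the lower bound of Bradford and Dona. As an application, we show that the LEF growth of $G$ always lies between $n!$ and $\exp(\exp(n))$, and that these extremes are attained exactly when $X$ has linear complexity and positive entropy, respectively.
\end{abstract}

\section{Introduction}

When a group can be approximated by finite groups, one would like to know how large the approximations have to be. An upper bound requires one good construction. A lower bound must deal with all finite groups at once, including those bearing no visible relation to the given group. Topological full groups of minimal subshifts have an obvious supply of finite approximations, coming from periodic sequences. In this paper we show that no finite group does essentially better.

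\subsection{Statement of results}

A group is \emph{LEF} if each of its finite subsets maps injectively to a finite group, in a way that respects the products which stay inside the subset. For a finitely generated LEF group $\Gamma$, the \emph{LEF growth} $\LL_\Gamma(n)$ is the least order of a finite group receiving such a map from the ball of radius $n$. The \emph{LEF action growth} $\LA_\Gamma(n)$ is the least degree of a symmetric group which does so. We compare functions up to rescaling of the argument, using the symbols $\preceq$ and $\approx$ (Definition \ref{CompDefn}).

Throughout, $(X,\sigma)$ is an infinite minimal two-sided subshift over a finite alphabet $A$, with complexity function $p_X$ and recurrence function $R_X$. We write $G=\full{\sigma}'$ for the derived subgroup of its topological full group. Bradford and Dona \cite[Theorems 1.1 and 1.2]{BD} proved that, for some $c>0$,
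\begin{equation}\label{BDeqn}
\exp\big(c\,p_X(n^{1/2})\big)\preceq \LL_G(n)\preceq \big(2R_X(n)\big)!.
\end{equation}
To our knowledge these bounds have not been improved since. We replace both $p_X$ and $R_X$ by the following invariants.

\begin{defn}
An \emph{$n$-model} of $X$ is a finite shift-invariant set $Z\subseteq A^{\Z}$ in which the same words of length $n$ occur as in $X$. Put
\[
\pi_X(n)=\min_Z |Z|,\qquad \Pi_X(n)=\min_Z\prod_{O\subseteq Z}|O|!,
\]
where $Z$ ranges over the $n$-models and $O$ over the shift orbits in $Z$.
\end{defn}

\begin{thm}\label{UBthm}
Every finitely generated subgroup $\Gamma$ of $\full{\sigma}$ satisfies $\LL_\Gamma\preceq\Pi_X$ and $\LA_\Gamma\preceq\pi_X$.
\end{thm}

Since $\Pi_X(n)\le\pi_X(n)!\le(2R_X(n))!$, this contains the upper bound in \eqref{BDeqn}. Our main result is that it is optimal for $G$, for every $X$.

\begin{thm}\label{LBthm}
For every $\varepsilon\in(0,1)$,
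\[
\Pi_X(n)^{1-\varepsilon}\preceq\LL_G(n)\preceq\Pi_X(n)
\quad\text{and}\quad
(1-\varepsilon)\,\pi_X(n)\preceq\LA_G(n)\preceq\pi_X(n).
\]
\end{thm}

In particular $\LL_G\approx\Pi_X$ whenever $\Pi_X^{1+\delta}\preceq\Pi_X$ for some $\delta>0$. We do not know whether one may take $\varepsilon=0$ in general. The lower bound on $\LL_G$ uses the classification of finite simple groups, through Lemma \ref{NuLem} (iii); the bounds on $\LA_G$ do not.

Theorem \ref{LBthm} yields estimates in terms of complexity alone. Compared with \eqref{BDeqn}, the square root and the recurrence function have disappeared.

\begin{thm}\label{CplxThm}
There is an integer $C\ge1$ such that, for all large $n$,
\[
\LL_G(Cn)\ge\exp\Big(\tfrac12\,p_X(n)\log n\Big)
\quad\text{and}\quad
\LL_G(n)\le\exp\Big(\frac{p_X(Cn)^2\log p_X(Cn)}{n}\Big).
\]
\end{thm}

\begin{coroll}\label{ExtremeCor}
We always have $n!\preceq\LL_G(n)\preceq\exp(\exp(n))$. Moreover:
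\begin{itemize}
\item[(i)] $\LL_G(n)\approx n!$ if and only if $p_X(n)=O(n)$;
\item[(ii)] $\LL_G(n)\approx\exp(\exp(n))$ if and only if $X$ has positive entropy;
\item[(iii)] if $p_X^2\preceq p_X$, then $\LL_G\approx\exp(p_X)$.
\end{itemize}
\end{coroll}

\begin{ex}
Every Sturmian subshift has $\LL_G(n)\approx n!$, however fast its recurrence function grows. In \cite{BD}, even the linearly recurrent case was only placed between $\exp(n)$ and $n!$.
\end{ex}

\begin{ex}
Let $0<\beta<1$. Every nondecreasing unbounded submultiplicative function $f$ admits a minimal subshift whose complexity is $nf(n)$, up to constant factors in the argument and the value \cite{GLMZ}. Taking $f(n)=\lceil\exp(n^\beta)\rceil$ and applying (iii), we obtain a finitely generated simple amenable group with LEF growth $\approx\exp(\exp(n^\beta))$.
\end{ex}

The square in Theorem \ref{CplxThm} cannot be replaced by a smaller power. Thus the simpler guess $p_X(n)!$ for the LEF growth is wrong in general.

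\begin{thm}\label{SharpThm}
There is an infinite minimal subshift $X$ such that, for every integer $C\geq 1$ and every $\varepsilon>0$, we have $\LL_G(n)\ge\exp\big(p_X(Cn)^{2-\varepsilon}\big)$ for infinitely many $n$.
\end{thm}

\subsection{Background and structure of the paper}

LEF groups were studied systematically by Vershik and Gordon \cite{VG}. LEF growth was introduced in \cite{AC} and \cite{BS}, and developed by Bradford \cite{Brad}. In \cite{Brad2} he realised a wide range of growth types between $n!$ and $\exp(\exp(n))$, using semidirect products with finitary symmetric groups; those groups are not simple. The group $G$ is finitely generated and simple \cite{Mat}, amenable \cite{JM} and LEF \cite{GM}. Its finitely presented covers were recently shown to contain nonabelian free subgroups, by comparison with shifts of finite type \cite{BO}.

The number $\pi_X(n)$ is the length of a shortest closed walk through all edges of a Rauzy graph of $X$. Finding such a walk is the directed Chinese postman problem \cite{EJ}. Shortest cyclic words with a prescribed set of factors were studied by Tan and Shallit \cite{TS}, who gave a quadratic bound on their length.

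Theorem \ref{UBthm} is a modest refinement of the argument in \cite{BD}, which follows Elek \cite{Elek}: we let $\Gamma$ act on an optimal model rather than on one particular periodic orbit. The work lies in the lower bound, which has three steps.

First, we show that permutations supported over a cylinder of length $n$ have word length $O(n)$. The corresponding estimate in \cite[Proposition 4.7]{BD} is quadratic, and this is the source of the square root in \eqref{BDeqn}. As there, and in \cite{Barr,Mat,CS}, we intersect conditions by taking commutators. To avoid the quadratic cost, we test many letters with a single commutator, and keep the tests from interfering by means of sparse samples of the word. These samples are in the spirit of Vishkin's deterministic sampling \cite{Vish}. For periodic words we adapt the conveyor belt construction (see \cite{Salo}).

Second, a local embedding into a finite group $Q$ attaches a subgroup of $Q$ to each set of edges of a Rauzy graph. As in \cite[Proposition 2.6]{BD} and \cite{Brad}, we count commuting copies of an alternating group. The new point is that the count is the same for the edges entering a set of vertices as for those leaving it. By the duality theorem for minimum-cost circulations, this produces a short family of closed walks covering the graph, and hence a small model.

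Third, we run this argument in each chief factor of $Q$. A simple factor which is responsible for walks of total length $d$ has order at least about $d!$, and so we arrive at $\Pi_X$.

Section \ref{PrelimSect} collects preliminaries, and Section \ref{UBSect} proves Theorem \ref{UBthm}. The word length estimate occupies Section \ref{WLSect}, and Theorem \ref{LBthm} is proved in Section \ref{LBSect}. In Section \ref{CplxSect} we deduce Theorem \ref{CplxThm}, Corollary \ref{ExtremeCor} and Theorem \ref{SharpThm}.

\section{Preliminaries}\label{PrelimSect}

\subsection{LEF groups and finite simple groups}

Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$. If $\Gamma$ is generated by a finite set $S$, we write $|g|$ for word length and $B_S(n)$ for the ball of radius $n$.

\begin{defn}
A map $\phi$ from $B_S(n)$ to a group is a \emph{partial homomorphism} if $\phi(gh)=\phi(g)\phi(h)$ whenever $g,h,gh\in B_S(n)$. It is a \emph{local embedding} if it is also injective. Let $\LL_\Gamma(n)$ be the least order of a finite group admitting a local embedding of $B_S(n)$, and let $\LA_\Gamma(n)$ be the least $m$ for which $\Sym(m)$ admits one.
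\end{defn}

\begin{defn}\label{CompDefn}
We write $F_1\preceq F_2$ if there is an integer $C\ge1$ with $F_1(n)\le F_2(Cn)$ for all large $n$, and $F_1\approx F_2$ if $F_1\preceq F_2\preceq F_1$.
\end{defn}

Up to $\approx$, neither $\LL_\Gamma$ nor $\LA_\Gamma$ depends on $S$.

\begin{rmrk}\label{RelRmrk}
A partial homomorphism on $B_S(n)$ preserves inverses, and it preserves every relation $g_1\cdots g_j=1$ with $\sum_i|g_i|\le n$.
\end{rmrk}

Let $\ell\ge5$ be a prime. For a finite group $H$, let $\nu(H)$ be the largest $d\ge0$ such that $\Alt(\ell)^d$ embeds in $H$.

\begin{lem}\label{NuLem}
\begin{itemize}
\item[(i)] If $H$ and $\Delta\cong\Alt(\ell)$ are subgroups of a finite group which centralise each other, then $\nu(H\Delta)\ge\nu(H)+1$.
\item[(ii)] $\nu(\Sym(m))\le m/(\ell-1)$.
\item[(iii)] There is $d_0=d_0(\ell)$ such that, if $T$ is a finite simple group and $d_0\le d\le\nu(T)$, then $|T|\ge\frac12\big((\ell-1)d\big)!$.
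\end{itemize}
\end{lem}

\begin{proof}
In (i), $H\cap\Delta$ is central in $\Delta$, so the product is direct. For (ii), the exponent of $\ell$ in $m!$ is at most $m/(\ell-1)$.

For (iii), we take $d_0$ large enough to exclude the sporadic groups. If $T$ is alternating, use (ii). Otherwise $T$ is of Lie type, in characteristic $p$ say. Then $T$ embeds in $\PGL_m(\overline{\mathbb F}_p)$ for some $m$ with $|T|\ge2^{cm^2}$, where $c>0$ is absolute. Indeed, we may use the natural module if $T$ is classical, and take $m\le248$ if $T$ is exceptional; see \cite[Chapter 5]{KL}.

Let $\Delta_1\times\dots\times\Delta_d\le T$ with $\Delta_i\cong\Alt(\ell)$. Choose $q\in\{3,5\}\setminus\{p\}$ and $x_i\in\Delta_i$ of order $q$, and lift $x_i$ to $\tilde x_i\in\GL_m(\overline{\mathbb F}_p)$ of order $q$. For $i\ne j$, taking the commutator of a lift with $\tilde x_j$ defines a homomorphism from $\Delta_i$ to the scalars. It is trivial since $\Delta_i$ is perfect. So the $\tilde x_i$ generate a copy of $(\Z/q\Z)^d$, which is diagonalisable, and hence $d\le m$. Thus $|T|\ge2^{cd^2}$, which suffices when $d$ is large.
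\end{proof}

\subsection{Words and Rauzy graphs}

We index words from $0$. A positive integer $q$ is a \emph{period} of $w$ if $w_i=w_{i+q}$ whenever both letters exist. The shift is given by $(\sigma x)_i=x_{i+1}$. For a subshift $Z$, let $F_n(Z)$ be the set of its \emph{$n$-factors}, the words of length $n$ occurring in its points. Then $p_X(n)=|F_n(X)|$, and the \emph{entropy} of $X$ is $\lim_n\frac1n\log p_X(n)$. We have $p_X(n)>n$ by \cite{MH}. The value $R_X(n)$ is the least $m$ such that each $m$-factor of $X$ contains all the $n$-factors.

We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $q+q'-1$ with periods $q$ and $q'$ has period $\gcd(q,q')$.

\begin{lem}\label{PeriodLem}
\begin{itemize}
\item[(i)] If $w$ has least period $q$, then so does each factor of $w$ of length at least $2q$.
\item[(ii)] If $|w|\ge2s$ and $w$ has no period $\le s$, then some $2s$-factor of $w$ has no period $\le s$.
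\item[(iii)] For every $H$, all sufficiently long factors of an infinite minimal subshift have no period $\le H$.
\end{itemize}
\end{lem}

\begin{proof}
Observe that if $u$ has period $q$, and a factor of $u$ of length at least $q$ has a period $g$ dividing $q$, then $u$ has period $g$. Together with the theorem of Fine and Wilf, this gives (i).

For (ii), suppose that every $2s$-factor has a period $\le s$, and let $q,q'$ be the least periods of two consecutive ones. Their overlap has length $2s-1$, so has period $\gcd(q,q')$. By the observation, $q=\gcd(q,q')=q'$. So all the $2s$-factors share a period $q\le s$. This is then a period of $w$, a contradiction.

If (iii) failed, the subshift would contain a periodic point, by compactness.
\end{proof}

\begin{defn}
The \emph{Rauzy graph} $\RR_X(k)$ has vertex set $F_k(X)$ and edge set $F_{k+1}(X)$. An edge $e$ runs from its prefix $e^-$ to its suffix $e^+$.
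\end{defn}

This graph is strongly connected. A closed walk of length $d$ spells out a sequence of period $d$, whose $(k+1)$-factors are the edges of the walk. Hence a family of closed walks covering all edges gives a $(k+1)$-model. Conversely, the orbits of a $(k+1)$-model form such a family, and by connectedness its members can be spliced into one closed walk. So $\pi_X(k+1)$ is the least length of a closed walk through all edges. An $(n+1)$-model is an $n$-model, so $\pi_X$ and $\Pi_X$ are nondecreasing.

\begin{rmrk}
For $x\in X$, the word $x_0\cdots x_{n-1}$ occurs in $x$ at some position between $R_X(n)$ and $2R_X(n)$. Reading $x$ from $0$ to that position gives a closed walk through all edges of $\RR_X(n-1)$. Thus $\pi_X(n)\le2R_X(n)$.
\end{rmrk}

The next lemma will turn group theory into closed walks. The first half of its proof is the usual optimality criterion for minimum-cost circulations. For a set $I$ of vertices in a directed graph, put $\Out(I)=\{e:e^-\in I\}$ and $\In(I)=\{e:e^+\in I\}$.

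\begin{lem}\label{CircLem}
Let $(V,E)$ be a finite strongly connected directed graph, and let $E'\subseteq E$. Let $h$ be a function from subsets of $E$ to nonnegative integers such that:
\begin{itemize}
\item[(a)] $h(W)\le h(W')$ whenever $W\subseteq W'$;
\item[(b)] $h(\In(I))=h(\Out(I))$ for all $I\subseteq V$;
\item[(c)] $h(W\cup\{e\})\ge h(W)+1$ whenever $e\in E'\setminus W$.
\end{itemize}
Then $E'$ is covered by a family of closed walks of total length at most $h(E)$.
\end{lem}

\begin{proof}
A \emph{circulation} is a function $x:E\to\Z_{\ge0}$ whose inflow and outflow agree at each vertex. Circulations are exactly the edge counts of families of closed walks. Let $b$ be the indicator function of $E'$, and choose a circulation $x\ge b$ with $\sum_ex(e)$ minimal.

Form an auxiliary graph on $V$. It has an arc $e^-\to e^+$ of weight $1$ for each $e\in E$, and an arc $e^+\to e^-$ of weight $-1$ for each $e$ with $x(e)>b(e)$. It has no simple cycle of negative weight: adding $1$ to $x$ along the forward arcs of such a cycle, and subtracting $1$ along the backward arcs, would contradict minimality. So we may define $u(v)\in\Z$ to be the least weight of a walk from a fixed root to $v$. The integer $\delta(e)=1+u(e^-)-u(e^+)$ is nonnegative, and it vanishes if $x(e)>b(e)$. Since $x$ is a circulation,
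\[
\sum_{e\in E}x(e)=\sum_{e\in E}x(e)\delta(e)=\sum_{e\in E'}\delta(e).
\]
For $j\in\Z$ let $I_j=\{v:u(v)\le j\}$. As $\delta\ge0$, we have $\Out(I_j)\subseteq\In(I_{j+1})$. The difference $D_j$ of these two sets consists of the edges with $u(e^+)-1\le j<u(e^-)$, so $e$ lies in $D_j$ for exactly $\delta(e)$ values of $j$. By (a), (b) and (c),
\[
h(\Out(I_{j+1}))=h(\In(I_{j+1}))\ge h(\Out(I_j))+|D_j\cap E'|.
\]
Summing over $j$ gives $\sum_{e\in E'}\delta(e)\le h(E)$.
\end{proof}

\subsection{Topological full groups and induced systems}\label{TrackSubsect}

The \emph{topological full group} $\full{\sigma}$ consists of the homeomorphisms of $X$ of the form $g(x)=\sigma^{f_g(x)}x$, with $f_g:X\to\Z$ continuous. Its derived subgroup $G$ is finitely generated \cite[Theorem 5.4]{Mat}.

\begin{propn}[{\cite[Proposition 3.1]{BD}}]\label{CocycleProp}
For each finite $S\subseteq\full{\sigma}$ there is an integer $C_1\ge1$ such that, for all $n\geq1$ and $g\in B_S(n)$, we have $|f_g|\le C_1n$, and $f_g(x)$ depends only on the coordinates of $x$ in $[-C_1n,C_1n]$.
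\end{propn}

For the lower bounds we cut most of $X$ into parallel copies of an induced system. Fix a prime $\ell\ge5$ and put $r=\ell+3\ge8$.

There is a nonempty clopen set $Y\subseteq X$ all of whose first return times are $r+1$ or $r+2$. To see this, start with a nonempty clopen set $Y_0$ whose return times are at least $r(r+1)$. They take finitely many values, and each value can be written as a sum of terms equal to $r+1$ or $r+2$. Fix one such expression for each value. Let $Y$ consist of the points $\sigma^jy$, where $y\in Y_0$ and $j$ is a partial sum of the expression for the return time of $y$.

Let $\tau$ be the first return map of $Y$. Label a point $y\in Y$ with return time $m$ by the word $y_0\cdots y_{m-1}$, and let $A'$ be the finite set of labels. The sequence of labels of the points $\tau^iy$ determines $y$, by concatenation. This identifies $(Y,\tau)$ with an infinite minimal subshift over $A'$. From now on, coordinates and factors of points of $Y$ refer to this coding. For a factor $w$ of length $n$ we write $[w]=\{y\in Y:y_0\cdots y_{n-1}=w\}$.

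\begin{lem}\label{TransferLem}
If closed walks of lengths $d_1,\dots,d_j$ cover the edges of $\RR_Y(k)$, then
\[
\pi_X(k+1)\le(\ell+5)\sum_id_i\quad\text{and}\quad\Pi_X(k+1)\le\prod_i\big((\ell+5)d_i\big)!.
\]
\end{lem}

\begin{proof}
The walks spell out periodic sequences over $A'$ which together have the same $(k+1)$-factors as $Y$. Concatenating their letters gives periodic sequences over $A$, with periods at most $(r+2)d_i=(\ell+5)d_i$. Any $(k+1)$-factor of a concatenation lies within $k+1$ consecutive labels. So the orbits of these sequences form a $(k+1)$-model of $X$.
\end{proof}

For $y\in Y$ and $0\le i\le r$ write $(y,i)=\sigma^iy$. These points are distinct, and we call $Y\times\{i\}$ \emph{track $i$}. We use two kinds of elements of $G$.
\begin{itemize}
\item Let $\alpha\in\Alt(r)$, acting on $\{1,\dots,r\}$, and let $U\subseteq Y$ be clopen. The map $\alpha_U$ sends $(y,i)$ to $(y,\alpha(i))$ for $y\in U$ and $1\le i\le r$, and fixes all other points. It lies in $G$ because $\Alt(r)$ is perfect.
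\item Let $g\in\full{\tau}$ and $1\le i\le r$. The map $g^{(i)}$ acts as $g$ on track $i$, as $g^{-1}$ on track $0$, and trivially elsewhere. It lies in $G$, being the commutator of the map acting as $g$ on track $i$ alone with the map exchanging tracks $0$ and $i$.
\end{itemize}
Put $t_i=\tau^{(i)}$ and $t=t_1\cdots t_r$. The $t_i$ commute with one another. The map $\alpha\mapsto\alpha_U$ is a homomorphism, injective if $U\neq\emptyset$, and
\begin{equation}\label{BasicEqn}
\alpha_{U\sqcup U'}=\alpha_U\alpha_{U'},\qquad[\alpha_U,\beta_{U'}]=[\alpha,\beta]_{U\cap U'},\qquad t\alpha_Ut^{-1}=\alpha_{\tau U}.
\end{equation}

\section{Local embeddings from periodic models}\label{UBSect}

In this Section we prove Theorem \ref{UBthm}. Let $\Gamma\le\full{\sigma}$ be generated by the finite set $S$, and let $C_1$ be as in Proposition \ref{CocycleProp}. Given $n$, put $m=2C_1n$ and let $Z$ be a $(4m+1)$-model of $X$. For $g\in B_S(2n)$ and $z\in Z$, let $f_g(z)$ be the common value of $f_g$ on the points of $X$ which agree with $z$ on $[-m,m]$. Set $\bar g(z)=\sigma^{f_g(z)}z$.

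\begin{propn}\label{ModelProp}
The map $g\mapsto\bar g$ is a partial homomorphism from $B_S(2n)$ to $\prod_{O\subseteq Z}\Sym(O)$, and $\bar g\ne1$ whenever $g\ne1$.
\end{propn}

\begin{proof}
Let $g,h,gh\in B_S(2n)$ and $z\in Z$. Choose $x\in X$ agreeing with $z$ on $[-2m,2m]$. Since $|f_h|\le m$, the points $\bar h(z)$ and $h(x)$ agree on $[-m,m]$. Therefore
\[
f_{gh}(z)=f_{gh}(x)=f_g(h(x))+f_h(x)=f_g(\bar h(z))+f_h(z),
\]
and so $\overline{gh}=\bar g\bar h$. Taking $h=g^{-1}$ shows that $\bar g$ is a permutation, and it clearly preserves each orbit.

If $g\ne1$, then $f_g$ takes a constant value $j\ne0$ on some nonempty set $U\subseteq X$ defined by fixing the coordinates in $[-m,m]$. If $\sigma^jU\subseteq U$, then since $|j|\le m$ the points of $U$ have period $|j|$ on a half-line, contrary to Lemma \ref{PeriodLem} (iii). So there is $x\in U$ with $\sigma^jx\notin U$. Choose $z\in Z$ agreeing with $x$ on $[-2m,2m]$. Then $\bar g(z)=\sigma^jz$ differs from $z$ somewhere in $[-m,m]$.
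\end{proof}

\begin{proof}[Proof of Theorem \ref{UBthm}]
If $g,h\in B_S(n)$ are distinct, then $\bar h^{-1}\bar g=\overline{h^{-1}g}\ne1$. So the map of Proposition \ref{ModelProp} restricts to a local embedding of $B_S(n)$. Minimising over $Z$ gives $\LL_\Gamma(n)\le\Pi_X(8C_1n+1)$ and $\LA_\Gamma(n)\le\pi_X(8C_1n+1)$.
\end{proof}

\section{Short words for permutations of cylinders}\label{WLSect}

We keep the notation of Subsection \ref{TrackSubsect}, and fix a finite generating set $S$ of $G$. Implied constants depend only on $X$, $S$, $\ell$ and $Y$. For clopen $U\subseteq Y$, put
\[
\|U\|=1+\max\{|\alpha_U|:\alpha\in\Alt(r)\}.
\]
The goal of this Section is the following estimate.

\begin{thm}\label{WLthm}
For all $n\ge1$ and $w\in F_n(Y)$ we have $\|[w]\|=O(n)$.
\end{thm}

\begin{lem}\label{CalcLem}
There is $D\ge1$ such that, for all clopen $U,U'\subseteq Y$ and all $j\in\Z$:
\begin{itemize}
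\item[(i)] $\|\tau^jU\|\le\|U\|+D|j|$ and $\|Y\setminus U\|\le\|U\|+D$;
\item[(ii)] $\|U\cap U'\|\le D(\|U\|+\|U'\|)$;
\item[(iii)] if $g\in G$ fixes tracks $5,6,7,8$ pointwise, then the set
\[
N=\{y\in U:g(y,1)\in U\times\{1\}\}
\]
satisfies $\|N\|\le D(\|U\|+|g|)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{BasicEqn}. Every element of $\Alt(r)$ is a product of at most $r$ conjugates of any given $3$-cycle $\gamma$. Conjugating by the finitely many elements $\beta_Y$, we obtain $\|U\|=O(1+|\gamma_U|)$ for all $U$. For five distinct points $x,u,v,u',v'$ we have
\begin{equation}\label{CommEqn}
[(x\ u\ v),(x\ u'\ v')]=(x\ u\ u').
\end{equation}
Hence $(1\,2\,4)_{U\cap U'}=[(1\,2\,3)_U,(1\,4\,5)_{U'}]$, which gives (ii).

For (iii), let $a=g^{-1}(1\,5\,6)_U\,g$, $b=(1\,7\,8)_U$ and $c=(7\,2\,3)_Y$. The nontrivial cycles of $a$ are $\big(g^{-1}(y',1)\ \ (y',5)\ \ (y',6)\big)$ for $y'\in U$. Those of $b$ are $\big((y,1)\ \ (y,7)\ \ (y,8)\big)$ for $y\in U$. Two such cycles meet exactly when $g(y,1)=(y',1)$. In that case they share one point, and meet no other nontrivial cycle of $a$ or $b$. By \eqref{CommEqn}, the nontrivial cycles of $[a,b]$ are
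\[
\big((y,7)\ \ (y,1)\ \ (y',5)\big),\qquad y\in N,\quad(y',1)=g(y,1).
\]
Each of these meets the support of $c$ only in $(y,7)$. By \eqref{CommEqn} again, $[[a,b],c]=(7\,1\,2)_N$, and (iii) follows.
\end{proof}

Call $M\subseteq Y$ \emph{$s$-separated} if $M\cap\tau^jM=\emptyset$ for $1\le j\le s$. For $w\in F_n(Y)$ and $P\subseteq\{0,\dots,n-1\}$, let
\[
[w]_P=\{y\in Y:y_i=w_i\text{ for all }i\in P\}.
\]
For $b\in A'$, let $\rho_b\in\full{\tau}$ be the first return map of the nonempty clopen set $\{y:y_0\ne b\}$, extended by the identity. Let $L$ be an integer bounding the return times of all these maps. The next lemma says that, inside a separated set, many letters can be tested at once.

\begin{lem}\label{TestLem}
There is $C_2\ge1$ with the following property. If $M$ is clopen and $s$-separated, $w\in F_n(Y)$ and $|P|\le s/L$, then
\[
\|M\cap[w]_P\|\le C_2(\|M\|+n).
\]
\end{lem}

\begin{proof}
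Put $\rho'_i=\rho_{w_i}$ for $i\in P$, and $\rho'_i=1$ otherwise. Let $h_i=\tau^{-i}\rho'_i\tau^i$, and
\[
h=h_{n-1}\cdots h_0=\tau^{-n}(\tau\rho'_{n-1})\cdots(\tau\rho'_0).
\]
For $i\in P$, the map $h_i$ fixes $y$ if $y_i=w_i$, and otherwise moves $y$ forward along its $\tau$-orbit by between $1$ and $L$ steps. Hence $h(y)=\tau^dy$ with $0\le d\le L|P|\le s$, and $d=0$ exactly when $y\in[w]_P$. Since $M$ is $s$-separated,
\[
\{y\in M:h(y)\in M\}=M\cap[w]_P.
\]
We have written $h$ as a word of length at most $3n$ in $\tau^{\pm1}$ and the $\rho_b$. Replace each letter $x$ of this word by $x^{(1)}$. The result is an element $g\in G$ with $|g|=O(n)$, which acts as $h$ on track $1$ and trivially on tracks $2,\dots,r$. Now apply Lemma \ref{CalcLem} (iii).
\end{proof}

Conversely, testing a small proportion of the letters of a word is enough to produce a separated set.

\begin{lem}\label{SampleLem}
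Let $\delta>0$, and let $k$ be sufficiently large in terms of $\delta$. If $w\in F_{2k}(Y)$ has no period $\le k$, then there is $P\subseteq\{0,\dots,2k-1\}$ such that $|P|\le\delta k$ and $[w]_P$ is $k$-separated.
\end{lem}

\begin{proof}
A \emph{witness} for $d$ is a pair of positions $\{a,a+d\}$ with $w_a\ne w_{a+d}$. Each $d\in\{1,\dots,k\}$ has a witness. If $P$ contains a witness for each such $d$, then $[w]_P$ is $k$-separated.

Let $H=\lceil4/\delta\rceil$. By Lemma \ref{PeriodLem} (iii), choose $N$ such that no $N$-factor of $Y$ has a period $\le H$. Let $m=\lceil\sqrt k\rceil$, so that $m^2+N\le2k$ for large $k$. Let $P_0$ be the set of integers in
\[
[0,m+N)\cup\bigcup_{j=1}^m[jm,jm+N).
\]
Write $d\in\{1,\dots,k\}$ as $jm-i$, with $1\le j\le m$ and $0\le i<m$. Then $P_0$ contains a witness for $d$, unless the $N$-factors of $w$ starting at $i$ and at $jm$ coincide. For fixed $j$, any two values of $i$ for which they coincide differ by more than $H$, since otherwise the common factor would have a period $\le H$. So at most $m(m/H+1)$ values of $d$ lack a witness in $P_0$. Form $P$ by adding one witness for each of them. Then
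\[
|P|\le2m^2/H+(N+3)m+N,
\]
which is at most $\delta k$ for large $k$.
\end{proof}

\begin{propn}\label{MarkerProp}
There is $C_3$ such that, if $k\geq1$ and $w\in F_{2k}(Y)$ has no period $\le k$, then $[w]$ lies in a $k$-separated clopen set $M$ with $\|M\|\le C_3k$.
\end{propn}

\begin{proof}
Put $\eta=1/(4C_2)$. Choose $k_0\ge1/\eta$ such that Lemma \ref{SampleLem} holds with $\delta=\eta/L$ for all $k\ge k_0$. For $k<k_0$ take $M=[w]$, and choose $C_3\ge8C_2D$ large enough to cover these finitely many words.

Let $k\ge k_0$, and argue by induction. Put $s=\lceil\eta k\rceil$, so that $s\le2\eta k<k$. By Lemma \ref{PeriodLem} (ii), $w$ has a $2s$-factor with no period $\le s$. Apply the inductive hypothesis to this factor, and shift the resulting set by at most $2k$ steps. We obtain an $s$-separated clopen set $M'\supseteq[w]$ with $\|M'\|\le C_3s+2Dk$.

Let $P$ be given by Lemma \ref{SampleLem}, so that $|P|\le s/L$. The set $M=M'\cap[w]_P$ contains $[w]$ and is $k$-separated. By Lemma \ref{TestLem},
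\[
\|M\|\le C_2(C_3s+2Dk+2k)\le2\eta C_2C_3k+4C_2Dk\le C_3k.\qedhere
\]
\end{proof}

Words with a short period lie in no well-separated set, and need another argument.

\begin{lem}\label{RunLem}
Let $M\subseteq Y$ be clopen, let $q,m\ge1$, and put
\[
M_m=\{y\in Y:\tau^{jq}y\in M\text{ for }0\le j\le m\}.
\]
Then $\|M_m\|=O\big(m(q+\|M\|)\big)$.
\end{lem}

\begin{proof}
Write $\lambda=q+\|M\|$, and let
\[
g=\big((1\,2)(3\,4)\big)_{Y\setminus M}\,(t_1t_2^{-1})^q,
\]
so that $|g|=O(\lambda)$. Under $g$, a point on track $1$ moves $q$ steps forward, and a point on track $2$ moves $q$ steps back. It then changes to the other of these two tracks if it has landed outside $M$. Let $N_m$ be the set of $y\in Y$ for which $g^m(y,1)$ lies on track $1$. By Lemma \ref{CalcLem} (iii) with $U=Y$, we have $\|N_m\|=O(m\lambda)$.

We claim that
\begin{equation}\label{DoubleEqn}
M_m=M_s\cap N_m\qquad\text{whenever }s\le m\le2s.
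\end{equation}
Clearly $M_m\subseteq M_s\cap N_m$. Let $y\in M_s\setminus M_m$, and let $j\in(s,m]$ be least with $\tau^{jq}y\notin M$. Then $g^j(y,1)=(\tau^{jq}y,2)$. The point now retraces its path, which lay in $M$, so $g^{j+i}(y,1)=(\tau^{(j-i)q}y,2)$ for $0\le i\le j$. Since $j\le m<2j$, we get $y\notin N_m$, proving the claim.

Fix an integer $a$ with $2^a\ge4D$. For $m\le2^a$, Lemma \ref{CalcLem} (i) and (ii) give $\|M_m\|=O(\lambda)$. For $m>2^a$, put $m_i=\lceil m/2^i\rceil$. By \eqref{DoubleEqn},
\[
M_m=M_{m_a}\cap\big(N_{m_0}\cap\dots\cap N_{m_{a-1}}\big).
\]
As $a$ is a constant, Lemma \ref{CalcLem} (ii) gives $\|M_m\|\le D\|M_{m_a}\|+O(m\lambda)$. Since $m_a\le m/(2D)$, the result follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WLthm}]
Let $q$ be the least period of $w$. Suppose first that $q\ge n/4$. We may assume that $n$ is large. Put $s=\lfloor n/5\rfloor<q$. By Lemma \ref{PeriodLem} (ii), Proposition \ref{MarkerProp} and Lemma \ref{CalcLem} (i), there is an $s$-separated clopen set $M\supseteq[w]$ with $\|M\|=O(n)$. Partition $\{0,\dots,n-1\}$ into $6L$ sets $P_i$, each of size at most $s/L$. Then $[w]=M\cap\bigcap_i[w]_{P_i}$. Subsets of $M$ are $s$-separated, so $6L$ successive applications of Lemma \ref{TestLem} give $\|[w]\|=O(n)$.

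Now suppose that $q<n/4$. Let $u$ and $u'$ be the prefix and the suffix of $w$ of length $2q$. Both have least period $q$, by Lemma \ref{PeriodLem} (i). So $\|[u]\|$ and $\|[u']\|$ are $O(q)$, by the first case. Apply Lemma \ref{RunLem} with $M=[u]$ and $m=\lfloor n/q\rfloor-2$. We get $\|M_m\|=O(n)$, and $M_m$ is the cylinder of the prefix of $w$ of length $(m+2)q>n-q$. Thus $[w]=M_m\cap\tau^{-(n-2q)}[u']$, and Lemma \ref{CalcLem} completes the proof.
\end{proof}

\section{Obstructions from circulations}\label{LBSect}

In this Section we prove Theorem \ref{LBthm}. Given $\varepsilon$, choose the prime $\ell\ge5$ so that
\begin{equation}\label{EllEqn}
\frac{\ell-1}{\ell+5}>1-\varepsilon,
\end{equation}
and keep the notation of the previous Section. Let $k\ge1$ and $\RR_Y(k)=(V,E)$. For $v\in V$ we have
\[
[v]=\bigsqcup_{e^-=v}[e]\qquad\text{and}\qquad\tau^{-1}[v]=\bigsqcup_{e^+=v}[e],
\]
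with at most $|A'|$ terms in each union. Call these two sets \emph{vertex sets}. The following relations hold in $G$, for $\alpha,\beta\in\Alt(r)$:
\begin{itemize}
\item[(R1)] $\alpha_U\beta_U=(\alpha\beta)_U$, where $U$ is a vertex set or a cylinder $[e]$ with $e\in E$;
\item[(R2)] $\alpha_U=\prod_{[e]\subseteq U}\alpha_{[e]}$, where $U$ is a vertex set;
\item[(R3)] $\alpha_U\beta_{[e]}\alpha_U^{-1}=(\alpha\beta\alpha^{-1})_{[e]}$, where $U$ is a vertex set containing $[e]$;
\item[(R4)] $(t_1\cdots t_r)\,\alpha_{\tau^{-1}[v]}\,(t_1\cdots t_r)^{-1}=\alpha_{[v]}$, for $v\in V$;
\item[(R5)] any two of the $t_i$ commute, and so do any two of the elements $t_i$, $\alpha_{[e]}$ ($e\in E$) whose supports are disjoint.
\end{itemize}
Each relation has boundedly many terms, and by Theorem \ref{WLthm} each term has length $O(k)$. By Remark \ref{RelRmrk}, there is an integer $C_4$, independent of $k$, such that every local embedding $\phi$ of $B_S(C_4k)$ preserves (R1)--(R5).

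Fix such a local embedding into a finite group. For $U$ as in (R1), the set $\Lambda_U=\{\phi(\alpha_U):\alpha\in\Alt(r)\}$ is a subgroup isomorphic to $\Alt(r)$. Write $\Lambda_e=\Lambda_{[e]}$. Let $\Delta_e\le\Lambda_e$ be the copy of $\Alt(\ell)$ corresponding to tracks $1,\dots,\ell$. The three remaining tracks have a different role. Put $\kappa=(\ell+1\ \ \ell+2\ \ \ell+3)$, and define
\begin{align*}
Q&=\langle\phi(t_1),\dots,\phi(t_r),\ \Lambda_e\ (e\in E)\rangle,\\
K&=\langle\phi(t_{\ell+1}),\phi(t_{\ell+2}),\phi(t_{\ell+3}),\ \phi(\kappa_{[e]})\ (e\in E)\rangle,\\
Q_W&=\langle K,\ \Lambda_e\ (e\in W)\rangle\qquad\text{for }W\subseteq E.
\end{align*}

\begin{propn}\label{SubgpProp}
\begin{itemize}
\item[(i)] If $W\subseteq W'$, then $Q_W\le Q_{W'}$.
\item[(ii)] For each $I\subseteq V$, the groups $Q_{\In(I)}$ and $Q_{\Out(I)}$ are conjugate in $Q$.
\item[(iii)] If $e\notin W$, then $\Delta_e$ lies in $Q_{W\cup\{e\}}$ and centralises $Q_W$.
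\end{itemize}
\end{propn}

\begin{proof}
Part (i) is clear. Part (iii) follows from (R5): the generators of $K$ come from elements supported on tracks $0,\ell+1,\ell+2,\ell+3$, and $[e]$ is disjoint from $[e']$ for $e'\in W$.

For (ii), let $U$ be a vertex set. We claim that
\[
\langle K,\Lambda_U\rangle=\langle K,\ \Lambda_e\ ([e]\subseteq U)\rangle.
\]
The left side is contained in the right by (R2). Conversely, let $[e]\subseteq U$. By (R3), the left side contains $\phi\big((\alpha\kappa\alpha^{-1})_{[e]}\big)$ for every $\alpha\in\Alt(r)$, and these elements generate $\Lambda_e$. This proves the claim. It follows that
\[
Q_{\In(I)}=\langle K,\ \Lambda_{\tau^{-1}[v]}\ (v\in I)\rangle,\qquad Q_{\Out(I)}=\langle K,\ \Lambda_{[v]}\ (v\in I)\rangle.
\]
The element $\phi(t_1)\cdots\phi(t_r)$ normalises $K$, because its first $\ell$ factors centralise $K$ by (R5), and its last three lie in $K$. By (R4), it conjugates $Q_{\In(I)}$ to $Q_{\Out(I)}$.
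\end{proof}

This already shows that $W\mapsto\nu(Q_W)$ satisfies the hypotheses of Lemma \ref{CircLem}. To bound $|Q|$ sharply, we apply the same idea inside a single simple factor.

\begin{propn}\label{ChiefProp}
Let $N/M$ be a chief factor of $Q$, and suppose that
\[
E'=\{e\in E:\Lambda_e\le N,\ \Lambda_e\not\le M\}
\]
is nonempty. Then $N/M$ is a direct power of a nonabelian simple group $T$, and $E'$ is covered by closed walks of total length at most $\nu(T)$.
\end{propn}

\begin{proof}
Bars denote images in $Q/M$. For $e\in E'$, the simple group $\Lambda_e$ embeds in $\overline N$. So $\overline N$ is nonabelian, and $\overline N=T_1\times\dots\times T_m$, where the $T_j$ are copies of a nonabelian simple group $T$, permuted transitively by $Q$. Let $\pr_j$ be the projection onto $T_j$.

We claim that every $\pr_j$ is injective on $\overline{\Lambda_e}$, for every $e\in E'$. By simplicity, $\pr_j$ is either injective or trivial on this group. Let $\Sigma\ne\emptyset$ be the set of $j$ for which it is injective. Then $\Sigma=\{j:\pr_j(x)\ne1\}$ for every nontrivial $x\in\overline{\Lambda_e}$. So any element of $Q$ which commutes with a nontrivial element of $\Lambda_e$ preserves $\Sigma$.

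Now $Q$ is generated by the $\phi(t_i)$ and the $\phi(\gamma_{[e']})$, where $\gamma$ is a $3$-cycle and $e'\in E$. Each of these generators involves at most three of the tracks $1,\dots,r$. By (R5), it commutes with $\phi(\gamma'_{[e]})$ for a $3$-cycle $\gamma'$ on three other tracks. Hence $\Sigma$ is $Q$-invariant, and the claim follows by transitivity.

Define
\[
h(W)=\max_{1\le j\le m}\nu\big(\pr_j(\overline{Q_W}\cap\overline N)\big).
\]
Conditions (a) and (b) of Lemma \ref{CircLem} follow from Proposition \ref{SubgpProp} (i) and (ii), since conjugation permutes the $T_j$. For (c), let $e\in E'\setminus W$, and let $j$ attain the maximum for $W$. By the claim, $\pr_j(\overline{\Delta_e})\cong\Alt(\ell)$. By Proposition \ref{SubgpProp} (iii), this group lies in $\pr_j(\overline{Q_{W\cup\{e\}}}\cap\overline N)$ and centralises $\pr_j(\overline{Q_W}\cap\overline N)$. So (c) follows from Lemma \ref{NuLem} (i). Finally $h(E)\le\nu(T)$, and Lemma \ref{CircLem} gives the result.
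\end{proof}

\begin{proof}[Proof of Theorem \ref{LBthm}]
The upper bounds are given by Theorem \ref{UBthm}.

Suppose first that $\phi$ takes values in $\Sym(m)$. By Proposition \ref{SubgpProp} and Lemma \ref{NuLem} (i), we may apply Lemma \ref{CircLem} with $h(W)=\nu(Q_W)$ and $E'=E$. By Lemma \ref{NuLem} (ii), $E$ is covered by closed walks of total length at most $m/(\ell-1)$. Lemma \ref{TransferLem} and \eqref{EllEqn} now give
\[
\LA_G(C_4k)\ge(1-\varepsilon)\,\pi_X(k+1).
\]

Now let $\phi$ be arbitrary, and fix a chief series of $Q$. Every edge belongs to the set $E'$ of exactly one factor of the series. For the factors with $E'\ne\emptyset$, Proposition \ref{ChiefProp} provides simple groups $T^{(1)},\dots,T^{(j)}$ and nonempty families of closed walks, of total lengths $d_i\le\nu(T^{(i)})$. Together these walks cover $E$. Since $a!\,b!\le(a+b)!$, Lemma \ref{TransferLem} gives
\[
\Pi_X(k+1)\le\prod_i\big((\ell+5)d_i\big)!.
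\]
The length of a closed walk in $\RR_Y(k)$ is a period of each of its edges. By Lemma \ref{PeriodLem} (iii), the least length of such a walk tends to infinity with $k$. So for $k$ large, independently of $\phi$, all the $d_i$ are large. By Lemma \ref{NuLem} (iii), Stirling's formula and \eqref{EllEqn},
\[
|T^{(i)}|\ge\tfrac12\big((\ell-1)d_i\big)!\ge\Big(\big((\ell+5)d_i\big)!\Big)^{1-\varepsilon}.
\]
As $|Q|\ge\prod_i|T^{(i)}|$, we conclude that $\LL_G(C_4k)\ge\Pi_X(k+1)^{1-\varepsilon}$ for all large $k$.
\end{proof}

\section{Systems of given complexity}\label{CplxSect}

We first compare $\Pi_X$ with $p_X$, and then construct the subshift of Theorem \ref{SharpThm}.

\begin{propn}\label{CompareProp}
For $n\ge6$,
\[
\Pi_X(2n)\ge(n/6)^{p_X(n)}\qquad\text{and}\qquad\Pi_X(n)\le\big(p_X(2n)!\big)^{p_X(2n)/n}.
\]
\end{propn}

\begin{proof}
We claim that each $w\in F_n(X)$ is a prefix of a word in $F_{2n}(X)$ with no period $\le n/2$. Suppose not. By Lemma \ref{PeriodLem} (i), all extensions of $w$ in $F_{2n}(X)$ then have the same least period $q\le n/2$ as $w$. So every occurrence of $w$ in a point of $X$ is followed by another one $q$ places later. This contradicts Lemma \ref{PeriodLem} (iii), and proves the claim. Hence a $2n$-model has at least $p_X(n)$ points lying in orbits of size greater than $n/2$. The first inequality follows, since $m!\ge(m/3)^m$.

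For the second, choose $k\in[n,2n)$ with
\[
p_X(k+1)-p_X(k)\le\frac{p_X(2n)-p_X(n)}{n}\le\frac{p_X(2n)}{n}-1.
\]
Cover the edges of $\RR_X(k)$ by simple directed cycles, each containing an edge which lies on none of the previous ones. These cycles are linearly independent in the cycle space, whose dimension is $p_X(k+1)-p_X(k)+1$. So there are at most $p_X(2n)/n$ of them, and each has length at most $p_X(k)\le p_X(2n)$. They give a $(k+1)$-model, which is also an $n$-model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CplxThm}]
Combine Proposition \ref{CompareProp} with Theorem \ref{LBthm} for $\varepsilon=1/4$. Use that $(n/6)^{3/4}\ge n^{1/2}$ for large $n$, and that $m!\le\exp(m\log m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ExtremeCor}]
The general bounds follow from Theorem \ref{CplxThm}, as $n<p_X(n)\le|A|^n$. If $p_X(n)=O(n)$, the theorem gives $\log\LL_G(n)=O(n\log n)$, and so $\LL_G(n)\preceq n!$. Conversely, if $\LL_G(n)\preceq n!$, it gives $p_X(n)\log n=O(n\log n)$. This proves (i).

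Theorem \ref{CplxThm} also gives $\exp(p_X)\preceq\LL_G\preceq\exp(p_X^3)$. This implies (ii), because $X$ has positive entropy exactly when $\exp(n)\preceq p_X(n)$. It implies (iii), because $p_X^2\preceq p_X$ forces $p_X^4\preceq p_X$.
\end{proof}

For Theorem \ref{SharpThm}, we arrange that many short words can only be followed by one and the same long word. The long word is counted once by $p_X$, but a model must repeat it many times.

\begin{proof}[Proof of Theorem \ref{SharpThm}]
Let $A=\{0,1,a,b,c\}$, and assign distinct words $\hat x\in\{0,1\}^3$ to the letters $x\in A$. For $m\ge1$, put $N=2^m$ and list $\{0,1\}^m$ as $v_1,\dots,v_N$. Define a word $u$ and a substitution $\theta_m$ by
\[
u=av_1\,av_2\cdots av_N,\qquad\theta_m(x)=c\,\hat x\;bv_1u\;bv_2u\cdots bv_Nu.
\]
The words $\theta_m(x)$ are distinct and of equal length. Each contains every letter, and contains $c$ only in its first position. Hence $\theta_m$ is \emph{synchronising}: it is injective on letters, and the image of a letter occurs in the image of a two-letter word only as a prefix or a suffix. This property passes to compositions.

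We choose $m_1,m_2,\dots$ inductively, and put $\Theta_j=\theta_{m_1}\circ\dots\circ\theta_{m_j}$, with $\Theta_0$ the identity. Let $X$ consist of the sequences each of whose factors occurs in some $\Theta_j(c)$. It is nonempty by compactness. Every sufficiently long factor of $X$ contains a word $\Theta_{j+1}(x)$, and so contains $\Theta_j(c)$. Thus $X$ is minimal.

Fix $j$. Write $m=m_j$, $N=2^m$ and $\Theta=\Theta_{j-1}$. Let $\lambda$ be the length of the words $\Theta(x)$, and put $n_j=(2m+2)\lambda$. Every factor of $X$ occurs in $\Theta(\theta_m(y))$ for some $y\in A^\Z$.

In $\theta_m(y)$, copies of $u$ alternate with connecting words. There are $N+4$ possible connecting words, each of length at most $m+5$. A factor of length $n\le|u|=N(m+1)$ meets at most one of them. So all the sequences $\theta_m(y)$ together have at most $|u|+(N+4)(n+m+5)$ factors of length $n$. It follows that $p_X(n)$ is at most $\lambda$ times this number. Choosing $m$ large in terms of $j$ and $\lambda$, we ensure that $jn_j\le|u|$ and
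\begin{equation}\label{SmallPEqn}
p_X(jn_j)\le N^{1+1/j}.
\end{equation}

In $\theta_m(y)$, each occurrence of $bv_i$ is followed by $av_1$, and each occurrence of $av_i$ with $i<N$ is followed by $av_{i+1}$. Since $\Theta$ is synchronising, the same rules hold in $X$ for the images of these words under $\Theta$. The rules only concern factors of length $n_j$, so they hold in every $n_j$-model $Z$. Therefore, for each $i$, the model $Z$ contains a point $z_i$ in which $\Theta(bv_iu)$ occurs at position $0$.

The points $\sigma^{\lambda l}z_i$, for $1\le i\le N$ and $0\le l<N$, are distinct. Indeed, if $\sigma^{\lambda l}z_i=\sigma^{\lambda l'}z_{i'}$ with $l\le l'$, then $\Theta(b)$ occurs in $z_{i'}$ at position $\lambda(l'-l)$. As $b$ occurs only once in $bv_{i'}u$, we get $l=l'$, and then $i=i'$. Thus
\begin{equation}\label{BigPiEqn}
\pi_X(n_j)\ge N^2.
\end{equation}
In particular $\pi_X$ is unbounded, so $X$ is infinite.

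For large $n$, an $n$-model has no fixed points, by Lemma \ref{PeriodLem} (iii), and so $\Pi_X(n)\ge2^{\pi_X(n)/2}$. By Theorem \ref{LBthm}, \eqref{BigPiEqn} and \eqref{SmallPEqn}, there is an integer $C'$ such that, for all large $j$,
\[
\log_2\LL_G(C'n_j)\ge\tfrac14\,\pi_X(n_j)\ge\tfrac14\,p_X(jn_j)^{2j/(j+1)}.
\]
Given $C$ and $\varepsilon$, the required inequality therefore holds at $n=C'n_j$ for all large $j$.
\end{proof}

\end{document}
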